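\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rk}{rank}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
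\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Varieties With Enough Frobenius Splittings Are Log Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that a singularity whose reductions modulo primes have
positive $F$-signature is of klt type, and that a projective variety with the
same property is of Fano type. We prove both statements, in every dimension,
when the $F$-signature does not decay too quickly. Over $\bQ$ it is enough that
$p^{3/4}s(p)\to\infty$ along a set of primes of positive upper density. For a
smooth projective variety it is enough that $p\,s(p)\to\infty$ along such a set.

We first treat the projective case. A valuation turns an abundance of Frobenius
splittings into a pluri-anticanonical section of small degree that does not lift
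to characteristic zero, and a height estimate limits the primes at which this
can happen. The local case is then reduced to the same estimate on a
compactified transversal slice.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal variety over a number field and let $o$ be a rational point.
For a prime $\fp$ of good reduction, let $s(\fp)$ be the $F$-signature of the
reduction at $o$. This is the asymptotic proportion of free summands in the
Frobenius pushforwards of the local ring, and it is positive exactly when that
ring is strongly $F$-regular. For a projective variety with an ample line bundle
we use the vertex of the affine cone. Then $s(\fp)>0$ means that the reduction is
globally $F$-regular.

Hara and Watanabe \cite[Problem 5.3.1]{HW} asked whether positivity of $s(\fp)$
for almost all $\fp$ forces $X$ to be of klt type at $o$. Schwede and Smith
\cite[Question 7.1]{SS} asked whether, in the projective case, it forces $X$ to
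be of Fano type. We prove the following.

\begin{mainthm}[Theorem \ref{main} and Corollary \ref{cor:sum}]
If $X$ is not of klt type at $o$, there is a constant $C$ such that
\[
\sum_{s(\fp)>\eps}\log N(\fp)\ \le\ C\eps^{-4/3}\qquad(0<\eps\le1).
\]
If $X$ is projective with singularities of klt type (for instance, smooth) and
is not of Fano type, the sum is at most $C\eps^{-1}$.
\end{mainthm}

The exponents do not depend on the dimension, and no $\bQ$-Gorenstein or finite
generation hypothesis is made. Section \ref{sec3} gives the statement over any
finitely generated field of characteristic zero.

\begin{maincor}[Corollary \ref{cor:gap}]
The variety $X$ is of klt type at $o$ if and only if
$N(\fp)^{3/4}s(\fp)\to\infty$ along a set of primes of positive upper density.
A projective variety with singularities of klt type is of Fano type if and only
if $N(\fp)s(\fp)\to\infty$ along such a set.
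\end{maincor}

So there is no intermediate behavior. Either the $F$-signatures are bounded away
from zero for almost all primes, or they decay at least like a power of $p$ on a
set of density one. We do not settle the two questions in full: our method does
not exclude $F$-signatures that are positive and decay faster than the stated
rates.

Kumar and Schwede \cite{KS} used Frobenius splitting to show that Kac--Moody
Richardson varieties are log Fano. There an anticanonical boundary is available
in characteristic zero, and the theorem of Hara and Watanabe can be applied to
it. In general a globally F-regular reduction is log Fano \cite{SS}, but its
boundary depends on $p$ and need not lift. The question of Schwede and Smith has
a positive answer for Mori dream spaces \cite{GOST}, for surfaces
\cite{GT,HP,Ok}, and for smooth threefolds with nef anticanonical divisor
\cite{CKT}.

The closest earlier result is due to Ajit and Apsley \cite[Theorem 1.2]{AA}.
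They show that $s(\fp)\to0$ when $X$ is not of klt type, that is, that the sum in
the Main Theorem is finite for each $\eps$. Their theorem gives no rate. They
also show that $s(\fp)$ is bounded away from zero when $X$ is of klt type, as do
Luo and Polstra \cite{LP}. This is the ``only if'' half of the Main Corollary.

Our proof has three steps. First, Xu's theorem on quasi-monomial valuations
\cite{Xu} gives one valuation along which every pluri-anticanonical section
vanishes too much; see \cite{CJKL} for a related use of it. Second, from many
splittings modulo $p$ we produce a section of $-mK$ that vanishes less, with $m$
about $s(\fp)^{-1/c}$. Here $c$ is the codimension of the center of the
valuation. As in \cite[Section 3]{AA}, we describe splittings through the volume
form of a Noether normalization. Third, such a section cannot lift, so $p$
divides a nonzero determinant that depends only on $m$. Bounding bad primes by
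the size of a determinant is a classical device, and we apply it for all $m$ with
uniform constants. Section \ref{sec4} carries this out for projective varieties.
In the local case there is no grading to control the degree of the section, and
Section \ref{sec5} supplies a replacement.

\section{Preliminaries and definitions}\label{sec2}

We use the terminology of \cite{KM}. Let $X$ be a normal variety of dimension $d$
over an algebraically closed field of characteristic zero. It is \emph{of klt
type} at a point if, near that point, $(X,\Delta)$ is klt for some effective
$\bQ$-divisor $\Delta$. The points where this fails form a closed set
$\mathcal N(X)$ of codimension at least two. A projective $X$ is \emph{of Fano
type} if there is a klt pair $(X,\Delta)$ with $-K_X-\Delta$ ample.

A nontrivial \emph{quasi-monomial valuation} $v$ centered on $X$ can be presented
by a \emph{chart} (cf.\ \cite[Section 3]{JM}). This consists of a smooth affine
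variety $W$ with a birational morphism to $X$, an \'etale map
$(y_1,\dots,y_d):W\to\bA^d$, and a nonzero $w\in\mathbb R_{\ge0}^d$ such that
\[
Y=\{y_i=0\text{ for all $i$ with }w_i>0\}
\]
is nonempty and irreducible. For $f\in\cO(W)$, one has $v(f)\ge\lambda$ if and
only if $f$ lies in the ideal
$\fa_\lambda=(y^\beta:\langle w,\beta\rangle\ge\lambda)$. Put
$\Omega=\bigwedge_i dy_i/y_i$ and, for a nonzero rational $d$-form $\eta$,
\[
a_v(\eta)=v(\eta/\Omega).
\]
If $m(\dv\eta+\Delta)=\dv f$, then the log discrepancy of $(X,\Delta)$ at $v$ is
\begin{equation}\label{logdisc}
a_v(\eta)-v(f)/m .
\end{equation}

\begin{definition}
Suppose $X$ is affine. We call $v$ \emph{obstructing} if
$v(f)\ge m\,a_v(\eta)$ for every $m\ge1$ and every rational function $f$ with
$\dv f\ge m\dv\eta$. This does not depend on $\eta$.
\end{definition}

By \eqref{logdisc}, the center of an obstructing valuation lies in
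$\mathcal N(X)$.

Now let $\cO$ be the local ring of a $d$-dimensional variety at a rational point
over a finite field of characteristic $p$. Write $a_e$ for the largest rank of a
free summand of $F^e_*\cO$. The \emph{$F$-signature} is $\lim_e a_e/p^{ed}$. The
limit exists \cite{Tu}, and it is positive if and only if $\cO$ is strongly
$F$-regular \cite{AL}. A variety $V$ is \emph{$e$-split along} an effective
Cartier divisor $H$ if $\cO_V\to F^e_*\cO_V(H)$ splits.

Finally, for a nonzero polynomial $\Phi$ with integer coefficients, put
\[
\size\Phi=\deg\Phi+\log\|\Phi\|_1,
\]
where $\|\Phi\|_1$ is the sum of the absolute values of the coefficients. The
size of a product is at most the sum of the sizes.

\section{Statement of the main result and its consequences}\label{sec3}

\subsection*{Notation}
Let $A$ be a domain that is finite \'etale over
$A_0=\bZ[z_1,\dots,z_r][1/h]$. Every finitely generated domain of characteristic
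zero has this form after one element is inverted, and $r=0$ is the case of
number fields. Let $k$ be an algebraic closure of $\Frac A$. For a closed point
$b\in\Spec A$, let $p$ be the characteristic of $\kappa(b)$ and let
$N(b)=|\kappa(b)|$.

Let $X_A$ be a flat $A$-scheme of finite type whose fibers $X_b$ are
geometrically integral and geometrically normal, and put $X=X_A\otimes k$. We
consider two settings.

In the \emph{local case}, $\dim X=d$ and we are given $o\in X_A(A)$. The numbers
$a_e(b)$ and the $F$-signature $s(b)$ refer to the local ring of $X_b$ at $o_b$.

In the \emph{projective case}, $X_A$ is projective with an ample line bundle $L$,
$\dim X=n\ge1$, and $X$ is of klt type at every point. We put $d=n+1$, and
$a_e(b)$ and $s(b)$ refer to the vertex of $\Spec\bigoplus_jH^0(X_b,L^j)$.

Define sets of closed points of $\Spec A$ by
\begin{align*}
S(\eps)&=\{b:\ a_e(b)>\eps p^{ed}\text{ for some }e\ge1\},\\
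S'(\eps)&=\{b:\ X_b\text{ is $e$-split along a member of }|L^j|
 \text{ for some $e\ge1$ and }j\ge\eps p^e\},
\end{align*}
the second only in the projective case. Every $b$ with $s(b)>\eps$ lies in
$S(\eps)$. Throughout, $0<\eps\le1$. The letter $C$ denotes constants that are
independent of $\eps$, $b$ and $e$, and of the parameters $m$, $M$, $T$ below.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] In the projective case, suppose that $X$ is not of Fano type. Then
there are nonzero $\Phi_\eps,\Phi'_\eps\in\bZ[z]$, vanishing on $S(\eps)$ and
$S'(\eps)$ respectively, with
\[
\size\Phi_\eps\le C\eps^{-1},\qquad \size\Phi'_\eps\le C\eps^{-n-1}.
\]
\item[(b)] In the local case, suppose that $o$ lies on an irreducible component
of $\mathcal N(X)$ of codimension $c$. Then there is a nonzero
$\Phi_\eps\in\bZ[z]$, vanishing on $S(\eps)$, with
\[
\size\Phi_\eps\le C\eps^{-1-1/c}.
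\]
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec4} and \ref{sec5}. To draw the consequences,
put
\[
\theta(S,T)=\sum_{b\in S,\ N(b)\le T}\log N(b)
\]
for a set $S$ of closed points. For the set of all closed points this is
asymptotic to $T^{r+1}/(r+1)$, by the prime number theorem for schemes
\cite[Section 9.1]{Se}. The \emph{upper density} of $S$ is
$\limsup_T(r+1)T^{-r-1}\theta(S,T)$.

\begin{lemma}\label{count}
If a nonzero $\Phi\in\bZ[z]$ vanishes on $S$, then
$\theta(S,T)\le C\,(\size\Phi)\,T^r$ for $T\ge1$, with $C$ depending only on $A$.
\end{lemma}

\begin{proof}
For a closed point $b_0$ of $\Spec A_0$ we have
$\sum_{b\mapsto b_0}\log N(b)=[A:A_0]\log N(b_0)$, and $N(b)\ge N(b_0)$. So we
may assume $A=A_0$.

The closed points of characteristic $p$ contribute at most $2T^r\log p$. The sum
of $\log p$ over the primes dividing all coefficients of $\Phi$ is at most
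$\size\Phi$. This settles $r=0$. If $r\ge1$ and $q$ is a power of any other prime
$p$, then $\Phi$ has at most $q^{r-1}\deg\Phi$ zeros in $\mathbb F_q^r$. These
primes contribute at most $T^{r-1}\deg\Phi\sum_{p^i\le T}\log p$, and the last
sum is $O(T)$ by Chebyshev's estimate.
\end{proof}

Put $\gamma=4/3$ in the local case and $\gamma=1$ in the projective case.

\begin{corollary}\label{cor:sum}
Suppose that $X$ is not of klt type at $o$ (local case), or not of Fano type
(projective case). Then
\[
\theta\bigl(\{b:s(b)>\eps\},T\bigr)\le C\eps^{-\gamma}T^r .
\]
In particular, $\{b: s(b)>M\,N(b)^{-1/\gamma}\}$ has upper density at most
$CM^{-\gamma}$ for every $M>0$. If $r=0$, then
$\sum_b s(b)^{\gamma'}\log N(b)<\infty$ for every $\gamma'>\gamma$.
\end{corollary}

\begin{proof}
The inequality follows from Theorem \ref{main} and Lemma \ref{count}, except in
the local case with $c=2$. At a point of codimension two, being klt is a
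numerical condition on a log resolution \cite[Section 4.1]{KM}, so its failure
persists over a dense open subset of $\Spec A$. A two-dimensional strongly
$F$-regular local ring is rational, hence $\bQ$-Gorenstein
\cite[Proposition 17.1]{Li}, hence klt \cite[Theorem 3.3]{HW}. Strong
$F$-regularity localizes. So if $c=2$, then $s(b)=0$ on a dense open set, and one
polynomial vanishes at all $b$ with $s(b)>0$.

For the density bound take $\eps=MT^{-1/\gamma}$. For the last assertion sum over
$\eps=2^{-i}$.
\end{proof}

\begin{corollary}\label{cor:gap}
The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is of klt type at $o$ (local case), or of Fano type (projective
case).
\item[(ii)] $s(b)$ is bounded away from zero on the closed points of a dense open
subset of $\Spec A$.
\item[(iii)] $N(b)^{1/\gamma}s(b)\to\infty$ along a set of positive upper density.
\end{enumerate}
In the projective case, {\rm(i)} also holds if one of the following is true along
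a set of positive upper density:
\begin{enumerate}
\item[(iv)] $N(b)\,a_1(b)/p^{n+1}\to\infty$;
\item[(v)] $X_b$ is $1$-split along a member of $|L^{j(b)}|$, and
$N(b)^{1/(n+1)}j(b)/p\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[Theorem 1.2(1), Corollary 1.4]{AA};
see also \cite{LP}. Clearly (ii) implies (iii). Corollary \ref{cor:sum} with
$M\to\infty$ gives (iii)$\Rightarrow$(i). The same argument, applied to
$S(M/T)$ and to $S'(MT^{-1/(n+1)})$, handles (iv) and (v).
\end{proof}

Conditions (iv) and (v) involve only the first Frobenius, and they do not assume
that any reduction is globally $F$-regular.

\section{Proof of Theorem \ref{main}: projective case}\label{sec4}

The results of \S\S\ref{ss:val}--\ref{ss:height} serve for both parts of the
theorem.

We may replace $A$ by a finitely generated subalgebra $A'\subset k$ containing
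it. Indeed, $A'[1/h']$ is finite \'etale over $A[1/h']$ for some nonzero
$h'\in\bZ[z]$. Membership in $S(\eps)$ or $S'(\eps)$ passes from $b$ to the points
above it. So a polynomial that works for $A'[1/h']$ works for $A$ after
multiplication by $h'$. We make finitely many such replacements, none depending
on $\eps$.

\subsection{Obstructing valuations}\label{ss:val}

We use the following theorem of Xu \cite[Theorem 1.1]{Xu}. Let
$\mathfrak b_\bullet$ be a graded sequence of nonzero ideals on a klt variety
$V$, and suppose that $\lct(\mathfrak b_\bullet)=\sup_j j\lct(\mathfrak b_j)$ is
finite. Then there is a nontrivial quasi-monomial valuation $v$ whose log
discrepancy is
\[
A_V(v)=\lct(\mathfrak b_\bullet)\cdot\inf_j v(\mathfrak b_j)/j .
\]

\begin{proposition}\label{obstruct}
Let $X$ be a normal affine variety over an algebraically closed field of
characteristic zero. If $\mathcal N(X)\ne\emptyset$, then $X$ has an obstructing
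valuation.
\end{proposition}

\begin{proof}
Fix $\eta$, and take $K=\dv\eta$ on every birational model. Choose a projective
log resolution with reduced exceptional divisor $E$. For rational
$\delta\in(0,1)$, run a $(K+(1-\delta)E)$-minimal model program over $X$
\cite{BCHM}. It ends with $\pi:V\to X$, where $V$ is $\bQ$-factorial,
$(V,(1-\delta)E_V)$ is klt, and $K_V+(1-\delta)E_V$ is nef over $X$.

Suppose that $E_V\ne0$ for every $\delta$. Then one component $E_0$ of $E$
survives for a sequence $\delta\to0$. Let $\dv f\ge mK_X$ and put
\[
G=\tfrac1m\dv_Vf-K_V-(1-\delta)E_V .
\]
Since $-G$ is nef over $X$ and $\pi_*G\ge0$, the negativity lemma
\cite[Lemma 3.39]{KM} gives $G\ge0$. Letting $\delta\to0$, we get
$\ord_{E_0}f\ge m(\ord_{E_0}\eta+1)$. Thus $\ord_{E_0}$ is obstructing.

Otherwise some $\pi$ is small, and $V$ is klt. Choose $l\ge2$ with $lK_V$
Cartier, and let $\mathfrak b_j$ be the base ideal of
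$H^0(V,-jlK_V)=H^0(X,-jlK_X)$. Suppose that $\lct(\mathfrak b_j)>1/(jl)$ for some
$j$. Then a general member of this system, divided by $jl$, is a klt boundary
$\Delta_V$ with $K_V+\Delta_V\sim_\bQ0$. Hence $(X,\pi_*\Delta_V)$ is klt,
contrary to assumption. So $\lct(\mathfrak b_\bullet)\le1/l$, and Xu's theorem
gives $v$ with $v(\mathfrak b_j)\ge jlA_V(v)$ for all $j$. If $\dv f\ge mK_X$,
then
\[
v(f^l)\ge v(\mathfrak b_m)+ml\,v(K_V)\ge ml\bigl(A_V(v)+v(K_V)\bigr)
=ml\,a_v(\eta).\qedhere
\]
\end{proof}

The next lemma is known (cf.\ \cite[Theorem 1.2 and Corollary 1.4]{AA}). We give a
direct proof.

\begin{lemma}\label{cone}
Let $X$ be a normal projective variety with an ample line bundle $L$. If the
affine cone is of klt type at its vertex, then $X$ is of Fano type.
\end{lemma}

\begin{proof}
For some $m\ge2$ there is a section $\sigma$ of $-mK$ on the cone such that
$\frac1m\dv\sigma$ is a klt boundary near the vertex. Write
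$\sigma=\sum_j\sigma_j$, with finitely many nonzero terms
$\sigma_j\in H^0(X,-mK_X+jL)$. Take a log resolution of
$(X,\sum_j\dv\sigma_j)$. Let $Q$ be the compact set of valuations that are
monomial along its boundary, with weights summing to one. Let $A_j$ be the log
discrepancy function of $(X,\frac1m\dv\sigma_j)$.

Extend $u\in Q$ to the cone by giving weight $\xi\ge0$ to the fiber coordinate.
The log discrepancy of this extension with respect to $\frac1m\dv\sigma$ is
\[
\max_j\bigl(A_j(u)-\xi j/m\bigr),
\]
and it is positive. Taking instead $u$ trivial and $\xi=1$ shows that some $j$ is
negative. So the minimum over $\xi\ge0$ is attained and is positive. By linear
programming duality and a small perturbation, there are rational
$\lambda_j\ge0$ with
\[
\sum\lambda_j=1,\qquad \sum\lambda_jj<0,\qquad \sum\lambda_jA_j(u)>0 .
\]
By compactness, finitely many vectors $\lambda$ suffice for all $u\in Q$.

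Choose a rational $\delta>0$ with $\sum\lambda_jj<-m\delta$ for all of them, and
let $l$ be sufficiently divisible. Multiply each $\prod_j\sigma_j^{l\lambda_j}$
by all sections of the appropriate globally generated power of $L$. The products
span a subsystem of $|-lm(K_X+\delta L)|$ whose base ideal on the resolution is
monomial. Let $\Delta$ be a general member divided by $lm$. On a toroidal
principalization of that ideal, the boundary divisors have positive log
discrepancy for $(X,\Delta)$ and the moving part is free. So $(X,\Delta)$ is klt
by Bertini's theorem, and $-K_X-\Delta\sim_\bQ\delta L$.
\end{proof}

\subsection{From splittings to sections of small index}\label{ss:frob}

Let $R$ be a normal affine domain of dimension $d$ over $k$, with an obstructing
valuation $v$ whose center $\fq$ has height $c$. Choose a Noether normalization
$k[t_1,\dots,t_d]\subset R$ with $t_1,\dots,t_c\in\fq$. Rescale $v$ so that
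$v(t_i)\ge1$ for $i\le c$. Put
\[
\eta=dt_1\wedge\dots\wedge dt_d,\qquad D=\dv\eta\ge0,\qquad
I^{(m)}=R(-mD),\qquad a=a_v(\eta).
\]
On a chart, $\eta/\Omega$ is $y_1\cdots y_d$ times a regular function, so $a>0$.
By definition,
\begin{equation}\label{char0}
v(f)\ge ma\quad\text{for all }f\in I^{(m)}.
\end{equation}

Spread out $R$, the $t_i$, $D$ and the chart over $A$. We may assume the following
for every closed point $b$.
\begin{itemize}
\item $R_b$ is a normal domain of dimension $d$, generated over $\kappa(b)[t]$ by
the reductions of fixed elements $\rho_1,\dots,\rho_\nu$. Moreover $\eta_b\ne0$
and $\dv\eta_b=D_b$.
\item $W_A$ is \'etale over $\bA^d_A$, the fibers $W_b$ and $Y_b$ are integral,
and $W_b\to\Spec R_b$ is birational. So the same weights define a valuation $v_b$.
We write $\fq_b$ for its center on $R_b$.
\item The leading form of $\eta/\Omega$ has nonzero reduction, so that
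$v_b(\eta/\Omega)=a$.
\end{itemize}
Each $\cO(W_A)/\fa_\lambda$ is \'etale over a monomial quotient of $A[y]$. It is
therefore $A$-flat, and it embeds in $\cO(W)/\fa_\lambda$. Hence
\begin{equation}\label{special}
v_b(f_b)\ge v(f)\quad\text{for all }f\in R_A.
\end{equation}

Put $I_b^{(m)}=R_b(-mD_b)$. This may be larger than the reduction of $I^{(m)}$.
Call $u\in R_b$ \emph{$e$-split} if $\varphi(u)\notin\fq_b$ for some
$\varphi\in\Hom(F^e_*R_b,R_b)$. The elements that are not $e$-split form an ideal.
Write $q=p^e$.

\begin{lemma}\label{descent}
Let $m\ge1$ and $q\ge m+2$. If $u$ is $e$-split and $v_b(u)\ge2aq/m$, then there
is an $f\in I_b^{(m)}$ with $v_b(f)<ma$.
\end{lemma}

\begin{proof}
Let $\Tr$ be the $e$-th iterate of the Cartier operator on rational $d$-forms
\cite[Section 1.3]{BK}. It sends forms with divisor at least $qE$ to forms with
divisor at least $E$, for any Weil divisor $E$. Both $t$ and $y$ are $p$-bases of
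$\Frac R_b$. If $g=\sum_\alpha g_\alpha^qt^\alpha=\sum_\alpha
\tilde g_\alpha^qy^\alpha$, with $\alpha\in\{0,\dots,q-1\}^d$, then
\[
\Tr(g\eta)=g_{(q-1,\dots,q-1)}\,\eta,\qquad \Tr(g\Omega)=\tilde g_0\,\Omega .
\]
We have $v_b(\tilde g_0)\ge v_b(g)/q$. Indeed, after multiplying by a $q$-th power
we may assume $g\in\cO(W_b)$. This ring is spanned by the $y^\alpha$ over its
$q$-th powers. So $g$ is a sum of terms $g'^qy^\beta$ with $g'\in\cO(W_b)$ and
$\langle w,\beta\rangle\ge v_b(g)$. Such a term contributes $g'y^{\beta/q}$ to
$\tilde g_0$ if $q$ divides $\beta$, and zero otherwise.

By duality, every $\varphi\in\Hom(F^e_*R_b,R_b)$ has the form
\[
\varphi_\sigma(g)=\Tr(\sigma g\eta)/\eta,\qquad \sigma\in I_b^{(q-1)}.
\]
Choose $\sigma$ with $\varphi_\sigma(u)\notin\fq_b$. Applying the inequality above
to $g=\sigma u\,\eta/\Omega$ gives
\[
0=v_b(\varphi_\sigma(u))\ge\frac{v_b(\sigma)+v_b(u)+a}{q}-a .
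\]
Therefore $v_b(\sigma)\le q(a-2a/m)$.

Now expand
\begin{equation}\label{expand}
\sigma^{m+2}=\sum_\alpha f_\alpha^q\,t^\alpha .
\end{equation}
Then $f_\alpha\eta=\Tr(\sigma^{m+2}t^{(q-1,\dots,q-1)-\alpha}\eta)$. The form in
parentheses has divisor at least $(q-1)(m+2)D$, which is at least $q(m+1)D$
because $q\ge m+2$. So $\dv f_\alpha+D\ge(m+1)D$, that is,
$f_\alpha\in I_b^{(m)}$. Since $v_b(t^\alpha)\ge0$, some $f=f_\alpha$ satisfies
\[
v_b(f)\le\frac{(m+2)v_b(\sigma)}{q}\le(m+2)\Bigl(a-\frac{2a}m\Bigr)
=ma-\frac{4a}m .\qedhere
\]
\end{proof}

The next lemma is a standard count; compare the relation between the
$F$-signature and the Frobenius $\alpha$-invariant in \cite{Pa}. Put
$p_0(m)=\max\{m+2,\,m/(2a)\}$.

\begin{lemma}\label{summands}
Let $m\ge4a(\nu/\eps)^{1/c}$ and $q\ge p_0(m)$. Suppose that $F^e_*R_b$, localized
at $\fq_b$, has a free summand of rank greater than $\eps q^d$. Then
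$t_i^{\lceil2aq/m\rceil}$ is $e$-split for some $i\le c$.
\end{lemma}

\begin{proof}
Put $l=\lceil2aq/m\rceil$. Then $l\le4aq/m$, because $2aq/m\ge1$. The summand
gives a surjection from the localization of $F^e_*R_b$ onto a
$\kappa(\fq_b)$-vector space of dimension greater than $\eps q^d$. This surjection
kills every element that is not $e$-split.

The module $F^e_*R_b$ is generated by the $\rho_jt^\alpha$ with all $\alpha_i<q$.
If no $t_i^l$ with $i\le c$ is $e$-split, only the generators with $\alpha_i<l$
for all $i\le c$ survive. There are at most $\nu l^cq^{d-c}\le\eps q^d$ of them, a
contradiction.
\end{proof}

By \eqref{special}, the element given by Lemma \ref{summands} satisfies the
hypothesis of Lemma \ref{descent}. Let $\Pi_m$ be the product of the primes below
$p_0(m)$. Chebyshev's estimate gives $\size\Pi_m\le Cm$.

\subsection{Where sections fail to lift}\label{ss:height}

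Let $B$ be a domain, finite \'etale over $B_0=\bZ[\zeta][1/h]$, where $\zeta$ is a
finite set of variables. Let $V$ be a flat projective $B$-scheme whose generic
fiber is normal and integral of dimension $n\ge1$. Let $L$ be ample on $V$, and
let $D$ be the closure of an effective Weil divisor on the generic fiber. Write
$\Lambda_{m,j}\subset H^0(V,L^j)$ for the module of sections whose divisor on the
generic fiber is at least $mD$.

\begin{proposition}\label{height}
Fix $C_0>0$. After $h$ is replaced by a nonzero multiple, the following holds. For
all $m\ge1$ and $0\le j\le C_0m$ there is a nonzero $\Phi_{m,j}\in\bZ[\zeta]$,
with $\size\Phi_{m,j}\le Cm^{n+1}$, such that
\[
\Lambda_{m,j}\otimes\kappa(\xi)\longrightarrow H^0\bigl(V_\xi,L^j(-mD_\xi)\bigr)
\]
is surjective at every point $\xi\in\Spec B$, closed or not, where
$\Phi_{m,j}$ does not vanish.
\end{proposition}

\begin{proof}
\emph{A linear system of equations.} Let $S=\bigoplus_jH^0(V,L^j)$. On the generic
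fiber, choose a section $g_2$ of a large power of $L$ with $\dv g_2=D+D'$, where
$D'\ge0$ has no component in common with $D$. Then choose a section $g_1$ with
$\dv g_1=D'+D''$, where $D''\ge0$ has no component in common with $D$.

Shrink $\Spec B$ so that $g_1,g_2\in S$, the fibers are normal of pure dimension
$n$, and these statements about divisors hold on every fiber. We may also assume
that all $S_j$ are free and commute with base change, and that $S$ is finite over
a polynomial subring $B[u_0,\dots,u_n]$ with the $u_i$ homogeneous. Consider
\[
\mu:S_j\oplus S_{j'}\to S_{j''},\qquad (f,f')\mapsto g_1^mf-g_2^mf',
\]
where $j''=j+m\deg g_1$ and $j'=j''-m\deg g_2$. On any fiber,
$f(g_1/g_2)^m$ is regular if and only if $\dv f\ge mD_\xi$. So the first
projection identifies $\ker\mu_\xi$ with $H^0(V_\xi,L^j(-mD_\xi))$.

Let $\varrho$ be the generic rank of $\mu$. Suppose that $\rk\mu_\xi=\varrho$. Over
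the local ring of $B$ at $\xi$, some minor of order $\varrho$ is then a unit, and
all larger minors are zero. So $\ker\mu$ spans $\ker\mu_\xi$, which gives the
required surjectivity. It remains to control where the rank drops.

\emph{The size of a minor.} The ring $S$ is a finite torsion-free module over
$P=B_0[u_0,\dots,u_n]$. Fix homogeneous generators $s_1,\dots,s_l$ and a
$P$-linear injection $\iota:S\to P^{l'}$. Fix matrices $G_1,G_2$ over $P$ that
express multiplication by $g_1,g_2$ on the generators.

The products $u^\alpha s_i$ of degree $j$ span $S_j$ over $B_0$, and likewise for
$j'$. There are at most $Cm^n$ of them. Let $\mathsf M$ be the matrix over $B_0$
whose columns list the coefficients of their images under $\iota\circ\mu$. Its
entries are, up to sign, coefficients of entries of $G_1^m$ or $G_2^m$ multiplied
by a fixed matrix. So after multiplying $\mathsf M$ by a power of $h$ with
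exponent at most $Cm$, its nonzero entries lie in $\bZ[\zeta]$ and have size at
most $Cm$.

The generic rank of $\mathsf M$ is $\varrho_0=[B:B_0]\varrho\le Cm^n$. Let
$\Phi_{m,j}$ be a nonzero minor of order $\varrho_0$, or $1$ if $\varrho_0=0$.
Then
\[
\size\Phi_{m,j}\le Cm\varrho_0+\log(\varrho_0!)\le Cm^{n+1}.
\]
Suppose that $\Phi_{m,j}$ is nonzero at $\xi$, and let $\xi_0\in\Spec B_0$ be the
image of $\xi$. As $\mathsf M$ factors through $\mu$, and $B$ is finite \'etale
over $B_0$,
\[
[B:B_0]\varrho\le\rk\bigl(\mu\otimes_{B_0}\kappa(\xi_0)\bigr)
=\sum_{\xi'\mapsto\xi_0}[\kappa(\xi'):\kappa(\xi_0)]\,\rk\mu_{\xi'} .
\]
Each $\rk\mu_{\xi'}$ is at most $\varrho$, so all of them equal $\varrho$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}

Let $R=\bigoplus_jH^0(X,L^j)$. Away from the vertex, the cone is a
$\mathbb G_m$-bundle over $X$, so it is of klt type there. By Lemma \ref{cone} it
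is not of klt type at the vertex. Proposition \ref{obstruct} thus gives an
obstructing valuation centered at the vertex.

We use \S\ref{ss:frob} with $c=d=n+1$. Take the $\rho_j$ homogeneous and the $t_i$
homogeneous of one degree $l$, and put $\delta=dl$. Then $D$ is the cone over a
Weil divisor on $X$, and $\fq_b$ is the homogeneous maximal ideal. Let $\Sigma_m$
be the set of $b$ such that $t_i^{\lceil2aq/m\rceil}$ is $e$-split for some $i$ and
some $q=p^e\ge m+2$.

\medskip\noindent
\textbf{Assertion.} \emph{A nonzero polynomial of size at most $Cm^{n+1}$ vanishes
on $\Sigma_m$.}
\smallskip

Let $b\in\Sigma_m$, and let $u=t_i^{\lceil2aq/m\rceil}$ be $e$-split. Inverting a
homogeneous element makes $R_b$ \'etale over $\kappa(b)[t]$. So the coefficients of
a homogeneous element in the basis $t^\alpha$ are homogeneous. In the proof of
Lemma \ref{descent} we may therefore replace $\sigma$ by the homogeneous component
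for which $\varphi_\sigma(u)$ is a nonzero constant. It has degree
$(q-1)\delta-\deg u$. By \eqref{expand}, the resulting $f$ is homogeneous of degree
\[
j=\frac{(m+2)\bigl((q-1)\delta-\deg u\bigr)-l|\alpha|}{q}.
\]
We have $m+2\le q$, $\ l|\alpha|\le q\delta$, and $(m+2)\deg u\le l(6a+1)q$. Hence
\begin{equation}\label{range}
m\delta-l(6a+1)\le j\le(m+2)\delta .
\end{equation}

As $v_b(f)<ma$, it follows from \eqref{char0} and \eqref{special} that $f$ is not a
linear combination of reductions of elements of $I^{(m)}\cap R_A$. By Proposition
\ref{height}, applied to $X_A$, the polynomial $\Phi_{m,j}$ vanishes at $b$. The
number of integers $j\ge0$ in the range \eqref{range} is bounded independently of
$m$. The product of the corresponding $\Phi_{m,j}$ proves the assertion.
\medskip

For $S(\eps)$, take $m=\lceil4a(\nu/\eps)^{1/(n+1)}\rceil$. By Lemma
\ref{summands}, each $b\in S(\eps)$ lies in $\Sigma_m$ or is a zero of $\Pi_m$.
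Since $m^{n+1}\le C/\eps$, this gives $\Phi_\eps$.

Now let $b\in S'(\eps)$. Twist the given splitting by all powers of $L$ and take
sections. This shows that the equation $u$ of the divisor is $e$-split, and
$\deg u\ge\eps q$. Composing the splitting with itself, we see that
$u^{1+q+\dots+q^{i-1}}$ is $ei$-split, of degree at least $\eps q^i$. So we may
assume that $q$ is as large as we like.

Write $u$ as a linear combination of products $\rho_jt^\alpha$ of the same degree.
One of these products is $e$-split. Hence so is $t_i^{\alpha_i}$ for the largest
exponent $\alpha_i$, and $\alpha_i\ge(\eps q-C)/\delta$. Take
$m=\lceil4a\delta/\eps\rceil$. For large $q$ we get
$\alpha_i\ge\lceil2aq/m\rceil$, so $b\in\Sigma_m$. The assertion now gives
$\Phi'_\eps$. \qed

\begin{remark}
The grading was used to bound the degree of $f$. Without it, Lemma \ref{descent}
controls the index $m$ but not the order of the poles of $f$ at infinity. This is
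why the local case needs a further argument.
\end{remark}

\section{Proof of Theorem \ref{main} in the local case}\label{sec5}

We first arrange that the center of the valuation is all of $\mathcal N(X)$. We
use that being of klt type is an \'etale local property \cite{BGLM}; see also
\cite[Theorem 1.1]{Zh}.

\begin{lemma}\label{center}
Let $Z$ be an irreducible component of $\mathcal N(X)$. There are an affine variety
$X'$, an \'etale map $X'\to X$, and an obstructing valuation on $X'$ whose center
$Z'$ dominates $Z$ and equals $\mathcal N(X')$.
\end{lemma}

\begin{proof}
Shrink $X$ so that it is affine and $\mathcal N(X)=Z$. Let $c$ be the codimension
of $Z$. Choose $X\to\bA^{d-c}$ whose restriction to $Z$ is dominant, and let
$F=k(\bA^{d-c})$. The geometric generic fiber $X_{\bar F}$ is normal, and it is of
klt type outside the finite set $Z_{\bar F}$.

It is not of klt type at a point of $Z_{\bar F}$. Otherwise a klt boundary there
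would be defined over a finite extension of $F$. It would then give a klt boundary
on an \'etale neighborhood of the generic point of $Z$, which is impossible.

By Proposition \ref{obstruct}, a connected component of $X_{\bar F}$ has an
obstructing valuation $v$, centered at a point of $Z_{\bar F}$. The component, the
point and a chart of $v$ are defined over a finite extension of $F$. Spread them
out over a variety $U$ \'etale over $\bA^{d-c}$. We obtain a component $X'$ of
$X\times_{\bA^{d-c}}U$. Adding the coordinates of $\bA^{d-c}$ to the chart, with
weight zero, presents $v$ as a quasi-monomial valuation on $X'$.

Its center $Z'$ is a component of the preimage of $Z$. Replace $X'$ by an affine
neighborhood of the generic point of $Z'$ that misses the other components. A
pluri-anticanonical section on $X'$ restricts to one on the geometric generic
fiber near the center. It becomes global there after multiplication by a function
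of value zero. So $v$ is obstructing on $X'$.
\end{proof}

Let $Z\ni o$ be the component in Theorem \ref{main}(b). Write $X'=\Spec R$ and
$Z'=V(\fq)$, and use the notation of \S\ref{ss:frob} for $R$. Put
$t'=(t_{c+1},\dots,t_d)$. Then $Z'$ is finite and surjective over $\Spec k[t']$,
and $v$ is trivial on $k(t')$.

We may assume that $X'_A\to X_A$ is \'etale, that $Z_b$ is irreducible and contains
$o_b$, and that $Y_b$ dominates both $Z_b$ and $\Spec\kappa(b)[t']$. In particular
$v_b$ is trivial on $\kappa(b)(t')$, and $\fq_b$ maps to a generization of $o_b$.

\begin{lemma}\label{powers}
After enlarging $A$, there are $m_0\ge1$ and an ideal
$J\subset I^{(m_0)}\cap R_A$ such that $J^iR_b$ and $I_b^{(im_0)}$ agree on
$X'_b\setminus Z'_b$, for all $b$ and all $i\ge1$.
\end{lemma}

\begin{proof}
The variety $U=X'\setminus Z'$ is of klt type at every point. So
$\bigoplus_m\cO_U(-mD)$ is a finitely generated $\cO_U$-algebra
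\cite{BCHM}, \cite[Lemma 2.4]{Zh}. Choose $m_0$ so that
$\bigoplus_i\cO_U(-im_0D)$ is generated in degree one. Let $J$ be generated by a
finite set of generators of $I^{(m_0)}$.

The relative spectrum of this algebra is normal. The preimage in it of the singular
locus of $U$ has codimension at least two, because the relative $\Proj$ is small
over $U$ \cite[Lemma 6.2]{KM}. After shrinking $\Spec A$, both properties hold for
every fiber of $\Spec_{U_A}\bigoplus_iJ^i$. We may also assume that
$J=\cO(-m_0D_A)$ on the smooth locus of $X'_A$, with $D_A$ flat over $A$.

Regular functions on a normal variety extend across codimension two. So on $U_b$
the algebra $\bigoplus_iJ^i\otimes\kappa(b)$ is the pushforward of its restriction
to the smooth locus. That pushforward is $\bigoplus_i\cO_{U_b}(-im_0D_b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Step 1: a compactified slice.}
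The generic fiber of $X'_A\to\Spec A[t']$ is normal, integral and affine of
dimension $c$. Normalize a projective closure of it. We obtain a normal projective
variety with an ample line bundle $L$ and a section $\tau$ of $L$ whose
nonvanishing locus is the original fiber. Spread this out to a flat projective
scheme $V$ over $B=A[t'][1/\beta]$, where $0\ne\beta\in\bZ[z,t']$. Thus
\[
\{\tau\ne0\}=\Spec R_A[1/\beta].
\]
Let $\bar D$ be the closure in $V$ of the restriction of $D$ to the generic fiber.
Let $\cJ\subset\cO_V$ be an ideal sheaf extending $J$.

Replace $\beta$ by a multiple so that the following hold:
\begin{itemize}
\item Proposition \ref{height} applies to $(V,L,\bar D)$, with $\zeta=(z,t')$ and
$n=c$;
\item on every fiber, $\bar D$ restricts to $D$ on $\{\tau\neq0\}$ and has no
component in $\{\tau=0\}$;
\item $\bigoplus_i\cJ^i/\cJ^{i+1}$ is flat over $B$.
\end{itemize}
The last condition is generic flatness for an algebra of finite type. It implies
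that all $\cJ^i$ are $B$-flat and restrict to the powers of $\cJ\cO_{V_\xi}$ on
each fiber.

Choose $l\ge2$ with $\cJ\otimes L^{l-1}$ globally generated. On the blow-up of
$\cJ$, the pullback of $L^l$ twisted by minus the exceptional divisor is ample.
Serre vanishing and the Leray spectral sequence give an $i_0$ such that
$\cJ^i\otimes L^{li}$ has no higher cohomology on $V$ for $i\ge i_0$. By flatness
and base change,
\begin{equation}\label{vanish}
H^1(V_\xi,\cJ^i\cO_{V_\xi}\otimes L^{li})=0
\qquad(\xi\in\Spec B,\ i\ge i_0).
\end{equation}
Finally, invert in $A$ a nonzero coefficient of $\beta$, viewed as a polynomial in
$t'$. Then $\beta$ is nonzero in $\kappa(b)[t']$ for every $b$.

\emph{Step 2: a section of small value.}
Given $\eps$, let $i\ge\max\{i_0,1\}$ be the least integer with
$m=im_0\ge4a(\nu/\eps)^{1/c}$, and put $j=li$. Then $m\le C\eps^{-1/c}$ and
$j\le lm$.

Let $b\in S(\eps)$ have characteristic $p\ge p_0(m)$. Free summands of
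$F^e_*\cO$ persist under localization and \'etale pullback. So Lemma
\ref{summands} applies at $\fq_b$, and Lemma \ref{descent} gives
$f\in I_b^{(m)}$ with $v_b(f)<ma$.

\emph{Step 3: bounding its degree.}
Let $\xi$ be the generic point of the fiber of $\Spec B$ over $b$. Then
$\kappa(\xi)=\kappa(b)(t')$. The ring
$R_\xi=R_b\otimes_{\kappa(b)[t']}\kappa(\xi)$ is a localization of $R_b$ on which
$v_b\ge0$.

By Lemma \ref{powers}, the class of $f$ in $R_\xi/J^iR_\xi$ is supported on the
finite set $Z'_\xi$. So the class of $f\tau^j$ extends by zero to a global section
of $L^j\otimes\cO_{V_\xi}/\cJ^i\cO_{V_\xi}$. By \eqref{vanish}, it lifts to some
$g\in H^0(V_\xi,L^j)$. Thus
\[
g/\tau^j-f\in J^iR_\xi .
\]
Elements of $J^iR_\xi$ vanish along $mD_\xi$. They have value at least $ma$, by
\eqref{char0} and \eqref{special}. Therefore
\begin{equation}\label{small}
g\in H^0\bigl(V_\xi,L^j(-m\bar D_\xi)\bigr),\qquad v_b(g/\tau^j)=v_b(f)<ma .
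\end{equation}

\emph{Step 4: the section does not lift.}
Let $g'\in\Lambda_{m,j}$. Then $g'/\tau^j$ lies in $R_A[1/\beta]$, and it vanishes
to the required order along the components of $D$ that dominate $\Spec k[t']$. Its
product with a suitable nonzero polynomial in $t'$ therefore lies in $I^{(m)}$.
Since $v$ is trivial on $k(t')$, \eqref{char0} gives $v(g'/\tau^j)\ge ma$.

Clear the denominator by a power of $\beta$, which has value zero for both $v$ and
$v_b$. Then \eqref{special} shows that the reduction of $g'/\tau^j$ has
$v_b$-value at least $ma$. The same holds for all $\kappa(\xi)$-linear
combinations of such reductions. By \eqref{small}, $g$ is not in the image of
$\Lambda_{m,j}\otimes\kappa(\xi)$.

Proposition \ref{height} now shows that $\Phi_{m,j}\in\bZ[z,t']$ vanishes at $\xi$.
This means that all its coefficients, as a polynomial in $t'$, vanish at $b$. Fix
one nonzero coefficient $\Psi\in\bZ[z]$; it does not depend on $b$. Then
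$\Phi_\eps=\Pi_m\Psi$ vanishes on $S(\eps)$, and
\[
\size\Phi_\eps\le Cm+Cm^{c+1}\le C\eps^{-1-1/c}.\qedhere
\]
\end{proof}

\begin{remark}
By Corollary \ref{cor:gap}, the questions of Hara--Watanabe and Schwede--Smith
would follow from a lower bound for nonzero $F$-signatures of reductions that is
allowed to tend to zero. For example, $s(b)\ge N(b)^{-2/3}$ on a set of positive
upper density would suffice. We do not know how to obtain such a bound from strong
$F$-regularity alone.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[AL]{AL} I.~Aberbach and G.~Leuschke, \emph{The $F$-signature and strong
$F$-regularity}, Math. Res. Lett. \textbf{10} (2003).

\bibitem[AA]{AA} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the
$F$-signature and pure descent of klt singularities}, arXiv:2611.26163.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type}, J. Amer.
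Math. Soc. \textbf{23} (2010).

\bibitem[BGLM]{BGLM} L.~Braun, D.~Greb, K.~Langlois and J.~Moraga, \emph{Reductive
quotients of klt singularities}, Invent. Math. \textbf{237} (2024).

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CKT]{CKT} P.~Cascini, T.~Kawakami and S.~Takagi, \emph{Threefolds of
globally $F$-regular type with nef anti-canonical divisor}, arXiv:2410.03871.

\bibitem[CJKL]{CJKL} S.~R.~Choi, S.~Jang, D.~Kim and D.-W.~Lee, \emph{A valuative
approach to the anticanonical minimal model program}, arXiv:2506.13637.

\bibitem[GOST]{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi,
\emph{Characterization of varieties of Fano type via singularities of Cox rings},
J. Algebraic Geom. \textbf{24} (2015).

\bibitem[GT]{GT} Y.~Gongyo and S.~Takagi, \emph{Surfaces of globally $F$-regular
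and $F$-split type}, Math. Ann. \textbf{364} (2016).

\bibitem[HW]{HW} N.~Hara and K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings
vs.\ log terminal and log canonical singularities}, J. Algebraic Geom.
\textbf{11} (2002).

\bibitem[HP]{HP} D.~Hwang and J.~Park, \emph{Characterization of log del Pezzo
pairs via anticanonical models}, Math. Z. \textbf{280} (2015).

\bibitem[JM]{JM} M.~Jonsson and M.~Musta\c t\u a, \emph{Valuations and asymptotic
invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem[KS]{KS} S.~Kumar and K.~Schwede, \emph{Richardson varieties have Kawamata
log terminal singularities}, Int. Math. Res. Not. (2014).

\bibitem[Li]{Li} J.~Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36}
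(1969).

\bibitem[LP]{LP} H.~Luo and T.~Polstra, \emph{Uniform bounds of $F$-signature and
effective ideal containments}, arXiv:2611.25974.

\bibitem[Ok]{Ok} S.~Okawa, \emph{Surfaces of globally $F$-regular type are of Fano
type}, Tohoku Math. J. \textbf{69} (2017).

\bibitem[Pa]{Pa} S.~Pande, \emph{A Frobenius version of Tian's alpha-invariant},
preprint.

\bibitem[SS]{SS} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log
Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[Tu]{Tu} K.~Tucker, \emph{$F$-signature exists}, Invent. Math.
\textbf{190} (2012).

\bibitem[Xu]{Xu} C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of
Math. \textbf{191} (2020).

\bibitem[Zh]{Zh} Z.~Zhuang, \emph{Direct summands of klt singularities}, Invent.
Math. \textbf{237} (2024).

\end{thebibliography}

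\end{document}
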